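# A SHORT PROOF OF THE DAS–JIANG–RAO THEOREMS ON THE MEAN SQUARED ERROR OF EMPIRICAL PREDICTORS

Claude

*Autonomous unpublished manuscript*

An empirical predictor results from substituting estimated dispersion parameters into the predictor of a mixed effect. Das, Jiang and Rao (2004) approximated its mean squared error (MSE) to second order and gave an MSE estimator that is unbiased to the same order, allowing a different convergence rate for each parameter. We give short, complete proofs of their three general theorems. One contraction estimate supplies all that is needed about the estimated parameters. The four bias corrections then come from a single Taylor polynomial, with no second-order expansion of the estimator. The argument also removes one hypothesis and, for the root constructed here, halves the number of moments required.

**1. Introduction.** Let the $n\times1$ data vector follow the linear mixed model

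$$y=X\beta+Zv+e,\tag{1.1}$$

in which the covariance matrices of the random effects $v$ and the errors $e$ are known up to a parameter $\sigma\in\Theta$. For a linear combination of $\beta$ and $v$, write $t(\sigma)=t(\sigma,y)$ for the best linear unbiased predictor of Henderson (1975). Inserting an estimator $\hat\sigma$ gives the empirical predictor $t(\hat\sigma)$.

Kackar and Harville (1984) worked with normal $v$ and $e$ and an even, translation invariant $\hat\sigma$. In that setting, whenever the left side is finite,

$$\mathrm{MSE}[t(\hat\sigma)]=\mathrm{MSE}[t(\sigma)]+\mathrm E[t(\hat\sigma)-t(\sigma)]^2.\tag{1.2}$$

Prasad and Rao (1990) approximated the last term and estimated the MSE to second order in particular small area models. Datta and Lahiri (2000) treated maximum likelihood (ML) and restricted maximum likelihood (REML) estimators in longitudinal models. Later work includes Kubokawa, Sugasawa, Tamae and Chaudhuri (2021) on general estimating equations for variance components, and Chen, Lahiri and Rao (2025) on the semiparametric Fay–Herriot model.

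Das, Jiang and Rao (2004), referred to below as DJR, developed a theory that does not rely on independent clusters or a common convergence rate. It consists of a representation of $\hat\sigma-\sigma$, an approximation of the last term in (1.2), and a bias-corrected MSE estimator. Their paper outlines the proofs and refers to a longer document for the details; our comparisons are with the published outline. There the root is located by comparing values of the likelihood on an ellipsoid, and it is then expanded in a separate step. The bias calculation uses an additional event that controls centered second and third derivatives, together with two lemmas on perturbed matrix inverses from Jiang, Lahiri and Wan (2002).

Our purpose is to prove all three theorems more simply. The argument rests on two observations. First, after rescaling, DJR's conditions on the likelihood $l$ reduce to a moment bound on one random variable. Unless that variable is large, the Fisher scoring map is a contraction. This gives existence, local uniqueness and the first-order expansion of the root in one step.

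Second, let $\eta$ be the function whose plug-in bias is wanted, let $b$ be its gradient, and let $A$ be the expected Hessian of $l$, the last two taken at the true $\sigma$. The function

$$\tilde\sigma\longmapsto\eta(\tilde\sigma)-b'A^{-1}\,\frac{\partial l(\tilde\sigma)}{\partial\sigma}\tag{1.3}$$

equals $\eta$ at every root of the score, and its gradient at $\sigma$ is nearly zero. A first-order approximation of $\hat\sigma$, inserted into (1.3), therefore gives a second-order approximation of $\eta(\hat\sigma)$.

Both devices are known in other settings. Fixed point arguments for estimating equations appear in Yuan and Jennrich (1998), Jacod and Sørensen (2018) and Kuchibhotla (2018). Lemma 5.1 below is a rescaled variant of the inequalities in Section 2 of the last paper. The correction in (1.3) is the adjoint correction of Pierce and Giles (2000). In statistics it corresponds to the orthogonalization of Neyman (1959) and to one-step debiasing; see van der Laan, Bibaut, Kallus and Luedtke (2025). Here we use it to compute the bias of an estimator that it leaves unchanged. From DJR we keep the split of expectations over a good event and its complement, the Taylor expansion of $t$, and the expression of the bias through normalized moment arrays.

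Sections 2, 3 and 4 state the theorems, numbered as in DJR. No hypothesis is strengthened, so any verification of DJR's conditions for a particular model applies here too, and we do not revisit particular models. Section 5 contains the proofs. They use only Taylor's theorem, the contraction mapping theorem and the inequalities of Markov, Hölder and Minkowski.

**2. Asymptotic representation of $\hat\sigma-\sigma$.** Below, $\sigma=(\sigma_1,\dots,\sigma_s)'$ is the true parameter, $s$ is fixed, and "bounded" means bounded as $n\to\infty$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix or multilinear map. As $s$ is fixed, the choice of norms in the hypotheses is immaterial.

Let $l(\cdot)=l(\cdot,y)$ be a criterion function, such as the restricted or profile loglikelihood, and consider the equation

$$\partial l(\tilde\sigma)/\partial\sigma=0.\tag{2.1}$$

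Put $a=\partial l(\sigma)/\partial\sigma$, $F=\partial^2l(\sigma)/\partial\sigma^2$ and $A=\mathrm E(F)$. Let $D=\mathrm{diag}(d_1,\dots,d_s)$ have positive nonrandom entries with $d_*=\min_i d_i\to\infty$, and set

$$Q=D^{-1}AD^{-1},\qquad \bar a=D^{-1}a,\qquad \bar F=D^{-1/2}(F-A)D^{-1/2},$$

$$S_\delta=\{\tilde\sigma:|\tilde\sigma_i-\sigma_i|\le\delta d_*/d_i,\ 1\le i\le s\}.$$

THEOREM 2.1. *Assume the following.*

(i) *$l$ has continuous derivatives up to order three.*

(ii) *$\sigma$ is an interior point of $\Theta$.*

(iii) *The largest eigenvalue of $Q$ satisfies $\limsup_n\lambda_{\max}(Q)<0$.*

(iv) *For some $g>0$ and $\delta>0$, the variables*

$$|\bar a|,\qquad\|\bar F\|,\qquad\frac{d_*}{d_id_jd_k}\sup_{\tilde\sigma\in S_\delta}\left|\frac{\partial^3l(\tilde\sigma)}{\partial\sigma_i\,\partial\sigma_j\,\partial\sigma_k}\right|,\quad1\le i,j,k\le s,$$

*have bounded $g$th moments.*

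*Then there is a $\Theta$-valued $\hat\sigma$ with the following property. For each $0<\rho<1$ and all large $n$, there is an event $\mathcal B$ on which $\hat\sigma$ solves* (2.1), *$|D(\hat\sigma-\sigma)|<d_*^{1-\rho}$ and*

$$\hat\sigma=\sigma-A^{-1}a+r,\qquad|r|\le d_*^{-2\rho}u_*.\tag{2.2}$$

*Here $\mathrm E(u_*^g)$ is bounded, and $\mathrm P(\mathcal B^c)=O(d_*^{-\tau g})$ with $\tau=(1/2)\wedge(1-\rho)$.*

DJR obtain this with the smaller exponent $\tau=(1/4)\wedge(1-\rho)$.

Equation (2.1) may have several roots, and we want the later results to cover DJR's choice of root as well as ours. We therefore allow any $\Theta$-valued $\hat\sigma$ such that, for some $0<\kappa\le g/2$,

$$\mathrm P\bigl\{\hat\sigma\text{ solves (2.1) and }|D(\hat\sigma-\sigma)|\le d_*^{1/2}\bigr\}=1-O(d_*^{-\kappa}).\tag{2.3}$$

Taking $\rho=1/2$ shows that every $\hat\sigma$ with the properties in DJR's Theorem 2.1 satisfies (2.3) with $\kappa=g/4$. The $\hat\sigma$ of the theorem above satisfies it with $\kappa=g/2$.

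**3. MSE approximation.** The next result concerns the last term of (1.2). It does not assume normality. Let $h=\partial t(\sigma)/\partial\sigma$.

THEOREM 3.1. *Assume the conditions of Theorem* 2.1. *Let*

$$t(\tilde\sigma)=\sum_{k=1}^K\lambda_k(\tilde\sigma)W_k(y),\qquad\tilde\sigma\in\Theta,\tag{3.1}$$

*with $K=O(d_*^\alpha)$ and $\alpha\ge0$. For some $\nu>2$ and $\delta>0$, let the four quantities*

$$\max_k\mathrm E|W_k|^\nu,\qquad\max_k\sup_{\Theta}|\lambda_k|,\qquad\sum_k\left|\frac{\partial\lambda_k(\sigma)}{\partial\sigma}\right|,\qquad\sum_k\sup_{|\tilde\sigma-\sigma|\le\delta}\left\|\frac{\partial^2\lambda_k(\tilde\sigma)}{\partial\sigma^2}\right\|$$

*be bounded. If $\hat\sigma$ satisfies* (2.3) *with $\kappa>2(1+\alpha)(1-2/\nu)^{-1}$, then*

$$\mathrm E[t(\hat\sigma)-t(\sigma)]^2=\mathrm E(h'A^{-1}a)^2+o(d_*^{-2}).\tag{3.2}$$

DJR write $b$ for our $\nu$. With $\kappa=g/4$, the condition on $\kappa$ is exactly their condition $g>8(1+\alpha)(1-2/\nu)^{-1}$. For the root of Theorem 2.1, the factor 8 becomes 4.

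**4. Estimation of MSE.** When (1.2) and (3.2) hold, the MSE of $t(\hat\sigma)$ is $\eta(\sigma)+o(d_*^{-2})$, where

$$\eta(\sigma)=\mathrm{MSE}[t(\sigma)]+\mathrm E(h'A^{-1}a)^2.$$

It remains to estimate $\eta(\sigma)$ with bias $o(d_*^{-2})$. The particular form of $\eta$ plays no part in what follows.

Let $b$ and $B$ be the gradient and Hessian of $\eta$ at $\sigma$. Let $H_i=\partial^3l(\sigma)/\partial\sigma_i\,\partial\sigma^2$, and let $C$ be the matrix with $i$th row $a'A^{-1}H_i$. The bias correction of DJR is $\Delta=\Delta_0+\Delta_1+\Delta_2+\Delta_3$, where

$$\begin{aligned}\Delta_0&=-2b'A^{-1}\mathrm E(a),&\Delta_1&=b'A^{-1}\mathrm E(FA^{-1}a),\\ \Delta_2&=\tfrac12\mathrm E(a'A^{-1}BA^{-1}a),\qquad&\Delta_3&=-\tfrac12b'A^{-1}\mathrm E(CA^{-1}a).\end{aligned}\tag{4.1}$$

With $\bar H_i=D^{-1}H_iD^{-1}$, define the arrays

$$U_1=\bigl(\mathrm E[\bar a_i\bar a_j]\bigr),\qquad U_2=\bigl(\mathrm E[\bar F_{ij}\bar a_k]\bigr),\qquad U_3=\bigl(\mathrm E[(\bar H_i)_{jk}\bar a_m\bar a_{m'}]\bigr).$$

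We regard $\Delta$, $Q$, $\mathrm E(a)$ and the $U_j$ as functions of the parameter. Their values at $\tilde\sigma$ are obtained by taking both derivatives and expectations at $\tilde\sigma$, with $D$ held fixed.

Fix constants $c_0,\lambda>0$ and a point $\sigma^*\in\Theta$. The estimator is

$$\hat\eta=\begin{cases}\eta(\hat\sigma)-\Delta(\hat\sigma),&\text{if this is defined and at most }c_0d_*^\lambda\text{ in absolute value},\\ \eta(\sigma^*),&\text{otherwise.}\end{cases}\tag{4.2}$$

THEOREM 4.1. *In addition to the conditions of Theorem* 2.1, *assume the following for some $\delta>0$.*

(i) *$\eta$ has continuous derivatives up to order three. Its third derivatives are bounded uniformly on $S_\delta$, and $\eta(\sigma)$, $\eta(\sigma^*)$, $b$ and $B$ are bounded.*

(ii) *$l$ has continuous derivatives up to order four, and the variables*

$$\|\bar H_i\|,\qquad\frac{d_*^2}{d_id_jd_kd_m}\sup_{\tilde\sigma\in S_\delta}\left|\frac{\partial^4l(\tilde\sigma)}{\partial\sigma_i\,\partial\sigma_j\,\partial\sigma_k\,\partial\sigma_m}\right|,\quad1\le i,j,k,m\le s,$$

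*have bounded $g$th moments.*

(iii) *$\mathrm E(a)$ is bounded at $\sigma$. If $f$ is any of $Q$, $U_1$, $U_2$, $U_3$, $\mathrm E(a)$, then $\sup_{\tilde\sigma\in S_\epsilon}\|f(\tilde\sigma)-f(\sigma)\|\to0$ as $\epsilon\to0$, uniformly in $n$.*

*If $\hat\sigma$ satisfies* (2.3) *with $\kappa>2+\lambda$, then*

$$\mathrm E(\hat\eta)=\eta(\sigma)+o(d_*^{-2}).\tag{4.3}$$

With $\kappa=g/4$, the condition on $\kappa$ is exactly DJR's condition $g>8+4\lambda$. For the root of Theorem 2.1, $g>4+2\lambda$ suffices. DJR also assume bounded $g$th moments for the centered third derivatives $D^{-1/2}(H_i-\mathrm EH_i)D^{-1/2}$, which we do not need. Their Corollary 4.1 is the case $\mathrm E(a)\equiv0$, where $\Delta_0$ vanishes.

DJR assume that $\eta$ is bounded without mentioning $\sigma^*$ separately. Their assumption must be read as covering that point, since their bound on $\hat\eta$ outside the good event uses it. We have made this explicit in (i). Only $\eta(\sigma^*)=O(d_*^\lambda)$ is used.

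**5. Proofs.** Write $d=d_*$ and $\|Y\|_q=(\mathrm E|Y|^q)^{1/q}$ for a random variable $Y$. The letter $c$ denotes constants that do not depend on $n$ or $y$.

We work in the variable $x=D(\tilde\sigma-\sigma)$, on the ball $\mathcal N=\{x:|x|\le\sqrt d\}$, and $\nabla$ denotes differentiation in $x$. The corresponding points $\tilde\sigma$ lie in $S_{1/\sqrt d}$. We take $n$ so large that $d\ge1$ and this set is contained in the interior of $\Theta$ and in every neighborhood named in the hypotheses.

5.1. *Regarding Theorem* 2.1. Condition (iii) implies that $\|Q^{-1}\|$ is bounded. Consider the scoring map and its first iterate,

$$T(x)=x-DA^{-1}\frac{\partial l}{\partial\sigma}(\sigma+D^{-1}x),\qquad x_1=T(0)=-DA^{-1}a.$$

The fixed points of $T$ correspond to the roots of (2.1). Since $DA^{-1}=Q^{-1}D^{-1}$, we have

$$x_1=-Q^{-1}\bar a,\qquad\nabla T(0)=-Q^{-1}D^{-1/2}\bar FD^{-1/2}.$$

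Also, $\nabla^2T$ is $-Q^{-1}$ applied to the array with entries $(d_id_jd_k)^{-1}\partial^3l/\partial\sigma_i\,\partial\sigma_j\,\partial\sigma_k$. By condition (iv), the variable

$$\zeta=\max\Bigl\{1,\ |x_1|,\ d\|\nabla T(0)\|,\ d\sup_{\mathcal N}\|\nabla^2T\|\Bigr\}\tag{5.1}$$

therefore has a bounded $g$th moment.

LEMMA 5.1. *Let $\zeta$ be given by* (5.1), *or be any larger number. If $\zeta\le\sqrt d/4$, then $T$ has exactly one fixed point $\hat x$ in $\mathcal N$, and*

$$|\hat x|\le2\zeta,\qquad|\hat x-x_1|\le6\zeta^3/d.\tag{5.2}$$

PROOF. On $\mathcal N$ we have

$$\|\nabla T(x)\|\le\zeta(1+|x|)/d\le1/2,\qquad\text{so}\qquad|T(x)|\le\zeta+|x|/2\le\sqrt d.$$

Thus $T$ is a contraction of $\mathcal N$ into itself. Its unique fixed point satisfies $|\hat x|\le\zeta+|\hat x|/2$, which is the first bound. For the second,

$$|\hat x-x_1|=|T(\hat x)-T(0)|\le\frac{\zeta(1+2\zeta)}{d}\cdot2\zeta\le\frac{6\zeta^3}d.\qquad\square$$

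Set $\hat\sigma=\sigma+D^{-1}\hat x$ if $\zeta\le\sqrt d/4$, and let $\hat\sigma$ be a fixed element of $\Theta$ otherwise. This is measurable, because $\hat x$ is the limit of the iterates of $T$ started at 0.

Given $\rho$, take $\mathcal B=\{\zeta\le d^\tau/4\}$ and $u_*=\zeta$. Markov's inequality gives $\mathrm P(\mathcal B^c)\le cd^{-\tau g}$. On $\mathcal B$ the lemma applies and yields

$$|D(\hat\sigma-\sigma)|\le2\zeta<d^{1-\rho},\qquad|r|=|D^{-1}(\hat x-x_1)|\le6\zeta^3/d^2\le d^{-2\rho}\zeta.$$

This proves Theorem 2.1. $\square$

From now on, $\hat\sigma$ is any estimator satisfying (2.3). Let $\mathcal E$ be the intersection of the event in (2.3) with $\{\zeta\le\sqrt d/4\}$. Uniqueness in Lemma 5.1, Markov's inequality and $\kappa\le g/2$ give

$$\hat\sigma=\sigma+D^{-1}\hat x\ \text{ on }\mathcal E,\qquad\mathrm P(\mathcal E^c)=O(d^{-\kappa}).\tag{5.3}$$

5.2. *Regarding Theorem* 3.1. Define $q$ by $1/q+1/\nu=1/2$. The hypothesis on $\kappa$ reads $\kappa>(1+\alpha)q$, and in particular $g\ge2\kappa>2q$. By Minkowski's inequality,

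$$V=\sum_k|W_k|\left\{\left|\frac{\partial\lambda_k(\sigma)}{\partial\sigma}\right|+\sup_{|\tilde\sigma-\sigma|\le\delta}\left\|\frac{\partial^2\lambda_k(\tilde\sigma)}{\partial\sigma^2}\right\|\right\}$$

satisfies $\|V\|_\nu=O(1)$, and $\|\sum_k|W_k|\|_\nu=O(d^\alpha)$. Note that $|h'A^{-1}a|=|h'D^{-1}x_1|\le V\zeta/d$.

Put $R=t(\hat\sigma)-t(\sigma)+h'A^{-1}a$. On $\mathcal E$, Taylor's theorem and (5.2) give

$$|R|\le\frac{V|\hat x-x_1|}d+\frac{V|\hat x|^2}{2d^2}\le\frac{8V\zeta^3}{d^2}\le\frac{2V\zeta^2}{d^{3/2}}.$$

On $\mathcal E^c$ we have $|R|\le c\sum_k|W_k|+V\zeta/d$. By Hölder's inequality and (5.3),

$$\|R\|_2\le2d^{-3/2}\|V\|_\nu\|\zeta\|_{2q}^2+cd^{\alpha-\kappa/q}+d^{-1}\|V\|_\nu\|\zeta\|_{2q}\,\mathrm P(\mathcal E^c)^{1/(2q)}=o(d^{-1}).$$

Moreover $\|h'A^{-1}a\|_2\le d^{-1}\|V\|_\nu\|\zeta\|_q=O(d^{-1})$. Expanding $\mathrm E(R-h'A^{-1}a)^2$ now gives (3.2). $\square$

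5.3. *Regarding Theorem* 4.1. The array $\nabla^3T$ is $-Q^{-1}$ applied to the fourth derivatives of $l$ divided by $d_id_jd_kd_m$. By condition (ii), we may include $d^2\sup_{\mathcal N}\|\nabla^3T\|$ in the maximum (5.1) and still have $\mathrm E(\zeta^g)$ bounded. We define $\mathcal E$ with this larger $\zeta$, so that (5.2) and (5.3) remain valid. Note that $g\ge2\kappa>4$.

*The expansion.* In the variable $x$, the function (1.3) is

$$\psi(x)=\eta(\sigma+D^{-1}x)+b'D^{-1}[T(x)-x].$$

On $\mathcal E$ we have $\psi(\hat x)=\eta(\hat\sigma)$. In the derivative at 0 the two terms $\pm b'D^{-1}$ cancel, leaving $\nabla\psi(0)=b'D^{-1}\nabla T(0)$. Condition (i) and the definition of $\zeta$ therefore give

$$|\nabla\psi(0)|+\|\nabla^2\psi(0)\|\le c\zeta/d^2,\qquad\sup_{\mathcal N}\|\nabla^3\psi\|\le c\zeta/d^3.\tag{5.4}$$

Let $\psi_2$ be the quadratic Taylor polynomial of $\psi$ at 0. By (5.4), $|\nabla\psi_2(x)|\le c\zeta^2/d^2$ for $|x|\le2\zeta$. Hence, on $\mathcal E$,

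$$\begin{aligned}|\eta(\hat\sigma)-\psi_2(x_1)|&\le|\psi(\hat x)-\psi_2(\hat x)|+|\psi_2(\hat x)-\psi_2(x_1)|\\&\le\frac{c\zeta}{d^3}|\hat x|^3+\frac{c\zeta^2}{d^2}|\hat x-x_1|\le\frac{c\zeta^5}{d^3}\le\frac{c\zeta^4}{d^{5/2}}.\end{aligned}\tag{5.5}$$

At $\sigma$, the function (1.3) has value $\eta(\sigma)-b'A^{-1}a$, derivative $b'-b'A^{-1}F$ and Hessian $B-\sum_i(A^{-1}b)_iH_i$. Substituting the increment $D^{-1}x_1=-A^{-1}a$, we find

$$\psi_2(x_1)=\eta(\sigma)-2b'A^{-1}a+b'A^{-1}FA^{-1}a+\tfrac12a'A^{-1}BA^{-1}a-\tfrac12b'A^{-1}CA^{-1}a.$$

Comparison with (4.1) gives the exact identity

$$\mathrm E\psi_2(x_1)=\eta(\sigma)+\Delta(\sigma).\tag{5.6}$$

*The estimated correction.* Put $\Gamma=dD^{-1}$, a diagonal matrix with diagonal entries in $(0,1]$, and $\omega=d^2A^{-1}b=\Gamma Q^{-1}\Gamma b$. Writing $F=A+D^{1/2}\bar FD^{1/2}$ in (4.1), we obtain

$$\begin{aligned}d^2\Delta={}&-\omega'\mathrm E(a)+b'\Gamma Q^{-1}\Gamma^{1/2}\,\mathrm E(\bar F\Gamma^{1/2}Q^{-1}\bar a)\\&+\tfrac12\mathrm E\Bigl[\bar a'Q^{-1}\Bigl(\Gamma B\Gamma-\sum_i\omega_i\bar H_i\Bigr)Q^{-1}\bar a\Bigr].\end{aligned}$$

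Thus $d^2\Delta$ is a polynomial, the same for all $n$, in the entries of $\Gamma^{1/2}$, $b$, $B$, $Q^{-1}$, $\mathrm E(a)$, $U_1$, $U_2$ and $U_3$. These entries are bounded at $\sigma$. For the $U_j$ this follows from Hölder's inequality, since each entry is the mean of a product of at most three variables with bounded $g$th moments.

By conditions (i) and (iii), the entries change by $o(1)$, uniformly over $S_{1/\sqrt d}$. For $Q^{-1}$ we use

$$Q(\tilde\sigma)^{-1}=\bigl[I+Q(\sigma)^{-1}\{Q(\tilde\sigma)-Q(\sigma)\}\bigr]^{-1}Q(\sigma)^{-1},$$

where the matrix in square brackets tends to $I$ uniformly. A polynomial is uniformly continuous on bounded sets, so

$$\Delta(\sigma)=O(d^{-2}),\qquad\sup_{\tilde\sigma\in S_{1/\sqrt d}}|\Delta(\tilde\sigma)-\Delta(\sigma)|=o(d^{-2}).\tag{5.7}$$

*The bias.* Let $\eta^\circ=\psi_2(x_1)-\Delta(\sigma)$. By (5.6), $\mathrm E(\eta^\circ)=\eta(\sigma)$, so it suffices to show that $\mathrm E|\hat\eta-\eta^\circ|=o(d^{-2})$.

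On $\mathcal E$, condition (i) and (5.7) give $|\eta(\hat\sigma)-\Delta(\hat\sigma)|\le c$. For large $n$ the first case of (4.2) therefore applies there, and (5.5) and (5.7) yield

$$\mathrm E\bigl(|\hat\eta-\eta^\circ|\mathbf 1_{\mathcal E}\bigr)\le cd^{-5/2}\,\mathrm E(\zeta^4)+o(d^{-2})=o(d^{-2}).$$

For every $y$ we have $|\hat\eta|\le cd^\lambda$. Also $|\psi(0)|\le c(1+\zeta/d)$, so (5.4) and (5.7) give

$$|\eta^\circ|\le c(1+\zeta/d+\zeta^3/d^2)\le c(1+\zeta^3/d^2).$$

By Hölder's inequality, (5.3) and $\kappa>2+\lambda$,

$$\mathrm E\bigl(|\hat\eta-\eta^\circ|\mathbf 1_{\mathcal E^c}\bigr)\le cd^{\lambda-\kappa}+cd^{-2}\|\zeta\|_4^3\,\mathrm P(\mathcal E^c)^{1/4}=o(d^{-2}).$$

This proves (4.3). $\square$
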